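\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ux}{\underline{x}}
\newcommand{\Cusp}{{\cal C}usp}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Klein type theorem for cuspidal rational curves of any degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small Keywords: Real del Pezzo surface, cuspidal rational curve, enumerative geometry.\\
AMS Classification: 14N10, 14P99, 14H50, 14N35.}

\bigskip

{\bf Abstract:}

By a theorem of Zeuthen and Klein, the $24$ cuspidal cubics through a generic real configuration of seven points are never all real. We prove that this phenomenon persists in every degree $d\geq 3$, provided that the configuration contains a pair of complex conjugate points: wherever its $3d-2$ points are placed, generically, some cuspidal rational curve of degree $d$ through them is not real. The same holds in every homology class of every real del Pezzo surface of degree at least two, as soon as the class contains such curves. The proof identifies the cuspidal curves with the common critical points of two meromorphic functions on a compact Riemann surface, and ends with the maximum principle.

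\section*{Statement of the results}

Let $(X,c_X)$ be a {\it real del Pezzo surface}, that is, a smooth complex projective surface with ample anticanonical class, together with an antiholomorphic involution. We assume throughout that $c_1(X)^2\geq 2$. Let $d\in H_2(X;\Z)$ satisfy $(c_X)_*d=-d$, and assume that
$$n=c_1(X)d-2$$
is at least two. A configuration $\ux=(x_1,\dots,x_n)$ of distinct points of $X$ is {\it real} if $c_X$ permutes its points. It is {\it generic} if it lies outside some proper Zariski closed subset of $X^n$, which depends only on $X$ and $d$. The real configurations with a given number of real points, when they exist, are Zariski dense in $X^n$. The generic ones thus form a dense open subset among them, which has in general many connected components.

An irreducible rational curve is {\it cuspidal} if its normalization map is not an immersion. Denote by $\Cusp^d(\ux)$ the set of complex cuspidal rational curves of class $d$ which contain $\ux$. For generic $\ux$, this set is finite, its cardinality does not depend on $\ux$, and each of its elements has exactly one singular branch, an ordinary cusp. For real $\ux$, the involution $c_X$ acts on it. The number of fixed points of this action, the {\it real} cuspidal curves, does depend on $\ux$.

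\begin{theo}
\label{maintheo}
Let $(X,c_X)$ be a real del Pezzo surface with $c_1(X)^2\geq 2$, and let $\ux$ be a generic real configuration of $c_1(X)d-2$ points which contains at least one pair of complex conjugate points. If $\Cusp^d(\ux)$ is not empty, then it contains a curve which is not real.
\end{theo}

In the projective plane, the cardinality $C_d$ of $\Cusp^d(\ux)$ has been computed by Pandharipande \cite{Pand} and Ran \cite{Ran}. For instance, $C_3=24$, $C_4=2304$ and $C_5=435168$.

\begin{cor}
\label{corplane}
Let $d\geq 3$, and let $\ux$ be any generic real configuration of $3d-2$ points of $\C P^2$, not all of them real. Then the number of real cuspidal rational curves of degree $d$ through $\ux$ is strictly less than $C_d$.
\end{cor}

Theorem \ref{maintheo} follows from a statement in which no real structure appears. Denote by $P_j$ the projective line of tangent directions to $X$ at $x_j$.

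\begin{theo}
\label{theocomplex}
Let $\ux\in X^n$ be generic with $\Cusp^d(\ux)\neq\emptyset$, let $i\neq j$, and let $\kappa:P_i\to P_j$ be any antiholomorphic isomorphism. Then there exists $C\in\Cusp^d(\ux)$ such that $T_{x_j}C\neq\kappa(T_{x_i}C)$.
\end{theo}

Fulton \cite{Ful} asked how many solutions of an enumerative problem can be real. The answer is often that all of them can, as for the $3264$ conics tangent to five conics \cite{RTV} and for Schubert problems on Grassmannians \cite{Vak}. One well chosen configuration proves such a statement, whereas a negative answer needs an obstruction valid for every configuration. The classical obstruction is due to Zeuthen \cite{Zeu} and Klein \cite{Klein}: a smooth real plane quartic has at most eight real flexes. The plane blown up at seven generic points is a double plane branched along a quartic, whose flex tangents correspond to the cuspidal cubics through these points. Hence at most eight of the $24$ cuspidal cubics are real. This argument is special to cubics, and we know of no earlier obstruction for $d\geq 4$.

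The real elements of $\Cusp^d(\ux)$ have mostly been studied with lower bounds in view. Welschinger \cite{WelsCusp} counts them with the signs of \cite{Wels}, and obtains an invariant after adding contributions of reducible curves and of curves with a prescribed tangent line. Shustin \cite{Shu} showed that no invariant of this kind counts the one-cuspidal plane curves alone. Theorem \ref{maintheo} concerns the upper bound. Its proof uses the same three kinds of curves as \cite{WelsCusp}, all of which belong to the compact curve $\Sigma$ of rational curves through $\ux$. The tangent direction at $x_j$ defines a holomorphic map $s_j:\Sigma\to P_j$, whose fibres are the curves with prescribed tangent line. We show that the $n$ maps $s_j$ all have the same critical points, namely the cuspidal curves, and that no two of them differ by a M\"obius transformation. The role of cuspidal curves as the ramification locus of evaluation maps is well known, see \cite{Ran}, \cite{Wels}, \cite{KLSW}.

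These two properties bring the question into the circle of ideas of the conjecture of B.~and M.~Shapiro. Eremenko and Gabrielov \cite{EG} proved that a rational function with only real critical points is real up to a M\"obius transformation, see also \cite{MTV}. The analogous problem in positive genus was raised in \cite{ESS} and is studied in \cite{DEISS} and \cite{Sha}. We need a statement of this type without restriction on degree or genus, which those papers do not provide. It is Proposition \ref{proprigid}, for which we give a complete proof. It serves here as a tool, and we claim no priority for it.

Let us state what is not obtained. For $d\geq 4$, we do not know whether Corollary \ref{corplane} holds when all the points of $\ux$ are real. Our method produces one pair of non real curves, whereas for cubics Klein's formula gives two thirds of them. Finally, it does not decide whether all the nodal rational curves through $3d-1$ points can be real.

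The first section constructs the curve $\Sigma$ and the maps $s_j$. The second one studies their critical points. The third one, which is independent of the first two, deals with pairs of maps having the same critical points. The results above are proved in the fourth section.

\tableofcontents

\section{Moduli space of rational curves through the configuration}
\label{sectmoduli}

\subsection{Normal bundle}

Let $u:\C P^1\to X$ be birational onto its image and of class $e$. Let $\rho$ be the number of zeros of $du$, counted with multiplicities. The {\it normal bundle} $N_u$ is the quotient of $u^*TX$ by the line subbundle which contains the image of $du$. Its degree is $c_1(X)e-2-\rho$. The following estimate is classical, see \cite{AC}.

\begin{lemma}
\label{lemmadim}
Let ${\cal F}$ be an irreducible family of distinct irreducible rational curves of class $e$, and let $u$ be the normalization of a general member. Then the tangent space of ${\cal F}$ at this member injects into $H^0(N_u)$. In particular,
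$$\dim{\cal F}\leq\max(0,\,c_1(X)e-1-\rho).$$
\end{lemma}

\begin{proof}
Near a general member, ${\cal F}$ is a submanifold of a linear system, and its curves are parametrized by a holomorphic family of maps. Consider a tangent vector, given by a variation $\dot F$ of the equation $F$ of the curve and a variation $v$ of $u$. Then $\dot F\circ u+dF(v)=0$. If $v$ vanishes in $N_u$, then $\dot F$ vanishes on the curve. It is thus a multiple of $F$, and the tangent vector is zero.
\end{proof}

Only finitely many classes $e$ with $c_1(X)e\leq n+2$ contain curves. Lemma \ref{lemmadim} therefore has the following consequence for generic $\ux$. If an irreducible rational curve of such a class $e$ contains $k\geq 1$ points of $\ux$, then
\begin{equation}
\label{eqcount}
k\leq c_1(X)e-1-\rho.
\end{equation}

\subsection{The curve $\Sigma$}

Let $\overline{\cal M}_{0,n}(X,d)$ be the space of stable maps $(u:S\to X,t_1,\dots,t_n)$ of genus zero and class $d$, see \cite{FP}. Let $ev:\overline{\cal M}_{0,n}(X,d)\to X^n$ be the evaluation map and set $\Sigma=ev^{-1}(\ux)$.

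\begin{prop}
\label{propsigma}
Let $\ux$ be generic. Then every point of $\Sigma$ is of one of the following types.

1) The curve $S$ is smooth, and $u$ is an immersion, birational onto its image.

2) The curve $S$ is smooth, $u$ is birational onto its image, and $du$ vanishes at exactly one point. At this point $u''\wedge u'''\neq 0$. The points of $\ux$ are smooth points of $u(S)$.

3) The curve $S$ has two components $S_1$, $S_2$, which are immersed birationally onto distinct curves $D_1$, $D_2$. The two branches of $u$ at the node of $S$ are transverse, and $S_i$ carries $c_1(X)D_i-1$ marked points.

Moreover, $\Sigma$ is a smooth compact curve, possibly disconnected or empty, whose tangent space is the kernel of the differential of $ev$. Its points of type 2 are finite in number and in bijection with $\Cusp^d(\ux)$.
\end{prop}

\begin{proof}
Let $D_1,\dots,D_k$ be the irreducible components of $u(S)$, and let $m_1,\dots,m_k$ be their multiplicities in $u_*[S]$. By (\ref{eqcount}), the curve $D_i$ contains at most $c_1(X)D_i-1$ points of $\ux$. Hence
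$$n\leq\sum_i(c_1(X)D_i-1)=n+2-k-\sum_i(m_i-1)\,c_1(X)D_i.$$
The case $k=1$, $m_1=2$, $c_1(X)D_1=1$ would give $n=0$. It follows that $k\leq 2$ and that all the $m_i$ equal one. If $k=2$, then $D_i$ contains exactly $c_1(X)D_i-1$ points of $\ux$, and no point of $\ux$ lies on both curves. A maximal connected contracted subcurve of $S$ carries at most one marked point and meets the rest of $S$ in at most $k$ points. By stability, it could only exist for $k=2$, with a point of $\ux$ in $D_1\cap D_2$. Thus no component of $S$ is contracted.

{\it The case $k=1$.} Inequality (\ref{eqcount}) gives $\rho\leq 1$. Curves with $\rho=1$ form families of dimension at most $n$. The configurations which lie on such a curve, with one of their points at a singularity, thus form a set of dimension at most $2n-1$, and are not generic.

Consider now a family of curves with $\rho=1$ and $u''\wedge u'''=0$ at the critical point. In suitable local coordinates, it reads
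$$u(t)=\big(a+t^2,\ b_0+b_2t^2+O(t^4)\big),$$
where the coefficients depend holomorphically on the curve. Near $t=0$, the bundle $N_u$ is trivialized by $v\mapsto v\wedge(u'/t)$. For a variation $v$ tangent to the family,
$$v\wedge(u'/t)=2b_2\dot a-2\dot b_0+O(t^2)$$
has no linear term. As $\deg N_u=n-1\geq 1$, this is a non trivial linear condition on the $n$-dimensional space $H^0(N_u)$. By Lemma \ref{lemmadim}, the family has dimension at most $n-1$, so none of its members contains $\ux$. Hence $u$ is of type 1 or 2.

{\it The case $k=2$.} If $c_1(X)D_i\geq 2$, then $S_i$ is immersed by (\ref{eqcount}). If $c_1(X)D_i=1$, then $D_i^2\,c_1(X)^2\leq 1$ by the Hodge index theorem. Since $c_1(X)^2\geq 2$, the adjunction formula shows that $D_i$ is a smooth exceptional curve.

It remains to check transversality. We may assume that $D_1$ contains $x_1$. Fix the other points of $\ux$. There are then finitely many possibilities for $D_2$, and $D_1$ is a general member of a one parameter family of curves through $c_1(X)D_1-2$ fixed points, none of which is on $D_2$. The normal variation of this family is a non zero section of a line bundle of degree $c_1(X)D_1-2$. It vanishes at these fixed points, hence nowhere else. The evaluation map of the family is thus a local biholomorphism over $D_2$. By Sard's theorem, its general member is transverse to every branch of $D_2$. Hence $u$ is of type 3.

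{\it Smoothness.} The maps of the three types have no non trivial automorphism, and they satisfy $H^1(S,u^*TX)=0$. For types 1 and 2, this follows from $\deg N_u\geq 0$. For type 3, with $x_1\in D_1$ and $p$ the node, both $u^*TX|_{S_1}(-p)$ and $u^*TX|_{S_2}$ are extensions of line bundles of degree at least $-1$. Therefore $\overline{\cal M}_{0,n}(X,d)$ is smooth of dimension $2n+1$ along $\Sigma$. By generic smoothness, $ev$ is a submersion along $\Sigma$.

Finally, a point of type 2 is determined by its image, since the $x_j$ are smooth points of the latter. These points are finite in number, because the pointed curves with $\rho=1$ form a space of dimension at most $2n$.
\end{proof}

\subsection{Slope maps}

From now on $\ux$ is generic. Denote by $U\to\Sigma$ the universal curve and by $\Phi:U\to X$ the universal map. By Proposition \ref{propsigma}, the differential $du$ never vanishes at a marked point. Its image at $t_j$ defines a holomorphic map
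$$s_j:\Sigma\to P_j,$$
which we call the $j$-th {\it slope map}.

Its derivative can be read on the Jacobian of $\Phi$. Let $\eps$ be a local coordinate on $\Sigma$, and let $\tau$ be a coordinate along the fibres of $U$ which vanishes on the $j$-th marked section. In coordinates of $X$ centered at $x_j$, we have $\Phi=\tau\,v(\eps)+O(\tau^2)$. We may assume that $v=(v_1,v_2)$ with $v_1\neq 0$. Then $s_j=v_2/v_1$, and
\begin{equation}
\label{eqslope}
\partial_\eps\Phi\wedge\partial_\tau\Phi=-v_1(\eps)^2\,s_j'(\eps)\,\tau+O(\tau^2).
\end{equation}

\section{Study of the critical points of the slope maps}
\label{sectcrit}

\subsection{Immersed and reducible curves}

\begin{prop}
\label{propregular}
The points of type 1 or 3 are regular points of every slope map.
\end{prop}

\begin{proof}
At such a point, $u$ is locally an embedding of the smooth or nodal curve $S$. It has a normal line bundle $N_u$, whose sections are the first order deformations of the unmarked map $u$. Let $\nu\in H^0(S,N_u)$ be the section given by $\partial/\partial\eps$. It vanishes at the marked points, since their images are fixed. It is not zero, because once $u$ and $\ux$ are fixed, the marked points cannot move to first order.

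For type 1, the degree of $N_u$ is $n$. For type 3, its degree on $S_i$ is $(c_1(X)D_i-2)+1$, the last term coming from the node. In both cases $N_u(-t_1-\dots-t_n)$ has degree zero on each component of $S$, and so is trivial. Hence $\nu$ has a simple zero at each $t_j$, and (\ref{eqslope}) gives $s_j'\neq 0$.
\end{proof}

\subsection{Local study near a cuspidal curve}
\label{subsectlocal}

Let $(u,t_1,\dots,t_n)\in\Sigma$ be of type 2, with image $C$. The anticanonical system of $X$ has no base point, since $c_1(X)^2\geq 2$. We can thus choose an anticanonical curve which misses $\ux$ and meets $C$ transversely at smooth points of $C$. Denote by $y_1,\dots,y_{n+2}$ its preimages under $u$. Choose an affine coordinate $t$ on $S$ such that the cusp is at $t=0$ and all the $t_j$, $y_k$ are finite. Set
$$A=\sum_{i=1}^n\frac1{t_i}-\sum_{k=1}^{n+2}\frac1{y_k}.$$

\begin{prop}
\label{propcusp}
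There is a coordinate $\eps$ on $\Sigma$, centered at this point, and a holomorphic function $\lambda$ with a simple zero at $\eps=0$, such that for every $j$,
$$s_j'(\eps)=\lambda(\eps)\,c_j(\eps),\qquad c_j(0)\neq 0,\qquad \frac{c_j'(0)}{c_j(0)}=\frac1{t_j^2}+\frac A{t_j}.$$
In particular, this point is a simple critical point of every slope map.
\end{prop}

\begin{proof}
The tangent space of $\overline{\cal M}_{0,n}(X,d)$ at our point is the quotient of $H^0(u^*TX)\oplus\bigoplus_jT_{t_j}S$ by the holomorphic vector fields of $S$. Consider the meromorphic vector field $\xi=t^{-1}\partial_t$. Since $du(0)=0$, the section $du(\xi)$ is holomorphic. The vector $(du(\xi),-\xi(t_1),\dots,-\xi(t_n))$ lies in the kernel of the differential of $ev$, and it is not zero in the quotient because $\xi$ has a pole. It thus spans the tangent line of $\Sigma$. We can therefore choose $\eps$ and a local trivialization $(\eps,t)$ of $U$ such that
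\begin{equation}
\label{eqvariation}
\partial_\eps\Phi(0,t)=\frac{u'(t)}t.
\end{equation}
The points $t_j$ and $y_k$ extend to holomorphic functions of $\eps$, which $\Phi$ sends respectively to $x_j$ and to the anticanonical curve. By (\ref{eqvariation}),
\begin{equation}
\label{eqspeed}
t_j'(0)=-\frac1{t_j},\qquad y_k'(0)=-\frac1{y_k}.
\end{equation}

Let $\Omega$ be a meromorphic two-form on $X$ without zeros, and with a simple pole along the chosen anticanonical curve. Write $\Phi^*\Omega=R(\eps,t)\,d\eps\wedge dt$. For each $\eps$, the one-form $R\,dt$ on $\C P^1$ has at most simple poles at the $n+2$ points $y_k(\eps)$, has no other pole, and vanishes at the $n$ points $t_j(\eps)$. Consequently,
\begin{equation}
\label{eqR}
R(\eps,t)=\lambda(\eps)\,\frac{\prod_i(t-t_i(\eps))}{\prod_k(t-y_k(\eps))}
\end{equation}
for some holomorphic function $\lambda$. By (\ref{eqvariation}), $\lambda(0)=0$. At $(\eps,t)=(0,0)$, where $\partial_t\Phi$ vanishes, we have
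$$\partial_\eps(\partial_\eps\Phi\wedge\partial_t\Phi)=\partial_\eps\Phi\wedge\partial_t\partial_\eps\Phi=\tfrac12\,u''(0)\wedge u'''(0)\neq 0.$$
Hence $\lambda'(0)\neq 0$.

Now compare (\ref{eqR}) with (\ref{eqslope}), taking $\tau=t-t_j(\eps)$ and $v(\eps)=\partial_t\Phi(\eps,t_j(\eps))$. We get $s_j'=\lambda c_j$, where, up to a non zero constant given by the value of $\Omega$ at $x_j$,
$$c_j=\frac1{v_1^2}\cdot\frac{\prod_{i\neq j}(t_j-t_i)}{\prod_k(t_j-y_k)}.$$
Let us compute the logarithmic derivatives of these factors at $\eps=0$. If $a$ is one of the functions $t_i$, $i\neq j$, or $y_k$, then by (\ref{eqspeed}) the logarithmic derivative of $t_j-a$ is $1/(t_ja)$. By (\ref{eqvariation}) and (\ref{eqspeed}),
$$v'(0)=\Big(\frac{u'}t\Big)'(t_j)-\frac{u''(t_j)}{t_j}=-\frac{v(0)}{t_j^2}.$$
Therefore
$$\frac{c_j'(0)}{c_j(0)}=\frac2{t_j^2}+\frac1{t_j}\Big(A-\frac1{t_j}\Big)=\frac1{t_j^2}+\frac A{t_j}.\qedhere$$
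\end{proof}

\subsection{Global study}

\begin{prop}
\label{propdistinct}
Let $\ux$ be generic and let $\Sigma_0$ be a connected component of $\Sigma$ which contains a point of type 2. If $i\neq j$, there is no holomorphic isomorphism $T:P_i\to P_j$ such that $s_j=T\circ s_i$ on $\Sigma_0$.
\end{prop}

\begin{proof}
Assume that $T$ exists, and work near a point of type 2 with the notation of \S\ref{subsectlocal}. Then $c_j/c_i=T'(s_i)$. This function has zero derivative at $\eps=0$, because $s_i'(0)=0$. By Proposition \ref{propcusp},
$$\Big(\frac1{t_i}-\frac1{t_j}\Big)\Big(\frac1{t_i}+\frac1{t_j}+A\Big)=0.$$
Since $t_i\neq t_j$, we obtain
\begin{equation}
\label{eqspecial}
\frac2{t_i}+\frac2{t_j}+\sum_{l\neq i,j}\frac1{t_l}=\sum_{k=1}^{n+2}\frac1{y_k}.
\end{equation}

The right hand side does not depend on the anticanonical curve. Indeed, two such curves differ by the divisor of a rational function on $X$ which is regular and non zero at the cusp, and the pullback of this function by $u$ has zero logarithmic derivative at $t=0$. The relation does not depend on the coordinate either. A change of coordinate replaces $1/t$ by an affine function of $1/t$, and both sides have total weight $n+2$.

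Thus (\ref{eqspecial}) is an algebraic condition on the pointed curve. For a fixed cuspidal curve, it is a non trivial condition on the $n$ marked points. By Lemma \ref{lemmadim}, cuspidal curves form families of dimension at most $n$. The pointed cuspidal curves which satisfy (\ref{eqspecial}) hence form a set of dimension at most $2n-1$, whose image in $X^n$ contains no generic configuration.
\end{proof}

\section{Study of pairs of maps with the same critical points}
\label{sectrigid}

The aim of this section is the following statement.

\begin{prop}
\label{proprigid}
Let $\Sigma_0$ be a compact connected Riemann surface and let $f,g:\Sigma_0\to\C P^1$ be non constant holomorphic maps. Assume that they have the same critical points, all of them simple, and that $g(c)=\overline{f(c)}$ at every critical point $c$. Then $g=T\circ f$ for some M\"obius transformation $T$.
\end{prop}

We use the osculating M\"obius transformation from $f$ to $g$. This is a classical construction, which yields the null curves of $SL_2(\C)$ considered by Bryant \cite{Bry}. A closely related Legendrian curve is attached to the pair $(f,g)$ in \cite{Sha}.

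\subsection{Osculating M\"obius transformation}

Denote by $\Sigma_0^*$ the complement of the critical points. In a local coordinate $z$ of $\Sigma_0^*$, set
$$a=\begin{pmatrix}a_1\\a_2\end{pmatrix}=\frac1{\sqrt{f'}}\begin{pmatrix}f\\1\end{pmatrix},\qquad
b=\begin{pmatrix}b_1\\b_2\end{pmatrix}=\frac1{\sqrt{g'}}\begin{pmatrix}g\\1\end{pmatrix}.$$
These vectors are defined up to sign and are holomorphic, also at the poles of $f$ and $g$. They satisfy $\det(a',a)=\det(b',b)=1$. There is thus a unique matrix $M(z)\in SL_2(\C)$ such that $Ma=b$ and $Ma'=b'$, namely
\begin{equation}
\label{eqM}
M=\begin{pmatrix}b_1'a_2-b_1a_2'&\ b_1a_1'-b_1'a_1\\ b_2'a_2-b_2a_2'&\ b_2a_1'-b_2'a_1\end{pmatrix}.
\end{equation}
A change of coordinate multiplies $a$ and $b$ by the same function, so that $M$ is well defined on $\Sigma_0^*$ up to sign.

Differentiating the two determinants gives $a''=q_fa$ and $b''=q_gb$ for some holomorphic functions $q_f$, $q_g$. Set $\varphi=q_g-q_f$. Differentiating the relations which define $M$ gives $M'a=0$ and $M'a'=\varphi b$. In other words,
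\begin{equation}
\label{eqMprime}
M'=\varphi\,b\,\alpha,
\end{equation}
where $\alpha$ is the row vector $(a_2,-a_1)$.

\subsection{A bounded subharmonic function}

Let $\overline M$ be the entrywise complex conjugate of $M$, and set
$$w=\tr(M\overline M).$$
The sign of $M$ cancels, so that $w$ is a well defined smooth real function on $\Sigma_0^*$.

\begin{lemma}
\label{lemmasub}
The function $w$ is subharmonic. More precisely, away from the poles of $f$ and $g$,
$$\partial_z\partial_{\bar z}w=|\varphi|^2\,\frac{|f-\bar g|^2}{|f'g'|}.$$
\end{lemma}

\begin{proof}
Since $M$ is holomorphic, (\ref{eqMprime}) gives
$$\partial_z\partial_{\bar z}w=\tr(M'\,\overline{M'})=|\varphi|^2\tr(b\,\alpha\,\bar b\,\bar\alpha)=|\varphi|^2\,|\alpha\bar b|^2.$$
Moreover $\alpha\bar b=a_2\bar b_2\,(\bar g-f)$.
\end{proof}

\begin{lemma}
\label{lemmabounded}
The function $w$ is bounded near every critical point.
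\end{lemma}

\begin{proof}
Let $B\in SL_2(\C)$. If $f$ and $g$ are replaced by $B\circ f$ and $\overline B\circ g$, then $M$ becomes $\pm\overline BMB^{-1}$ and $M\overline M$ becomes $\overline B(M\overline M)\overline B^{-1}$. So $w$ is unchanged. Since $g(c)=\overline{f(c)}$, we can choose $B$ so that both maps vanish at the critical point $c$.

In a coordinate $z$ centered at $c$, the maps $f$ and $g$ then vanish to order exactly two. Hence $a_1$ and $b_1$ are products of $z^{3/2}$ by holomorphic functions, while $a_2$ and $b_2$ are products of $z^{-1/2}$ by holomorphic functions. By (\ref{eqM}),
$$M_{11}=O(1),\qquad M_{22}=O(1),\qquad M_{12}=O(|z|^2),\qquad M_{21}=O(|z|^{-2}).$$
Therefore $w=|M_{11}|^2+|M_{22}|^2+2\,{\rm Re}(M_{12}\overline{M_{21}})$ is bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proprigid}]
A bounded subharmonic function extends subharmonically across isolated points. By Lemmas \ref{lemmasub} and \ref{lemmabounded}, $w$ thus extends to a subharmonic function on the compact surface $\Sigma_0$, and it is constant by the maximum principle. The map $f$ is holomorphic and non constant, while $\bar g$ is antiholomorphic, so they do not agree on any open set. Lemma \ref{lemmasub} then forces $\varphi=0$. By (\ref{eqMprime}), $M$ is locally constant, and the relation $Ma=b$ says that $g=T\circ f$, where $T$ is the M\"obius transformation defined by $M$.
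\end{proof}

\section{Proof of Theorem \ref{maintheo}}

\begin{proof}[Proof of Theorem \ref{theocomplex}]
Assume that $T_{x_j}C=\kappa(T_{x_i}C)$ for every $C\in\Cusp^d(\ux)$. Identify $P_i$ and $P_j$ with $\C P^1$ in such a way that $\kappa$ becomes the complex conjugation. Since $\Cusp^d(\ux)$ is not empty, some connected component $\Sigma_0$ of $\Sigma$ contains a point of type 2. Let $f$ and $g$ be the restrictions of $s_i$ and $s_j$ to $\Sigma_0$.

By Propositions \ref{propregular} and \ref{propcusp}, these maps are non constant, their critical points are exactly the points of type 2 of $\Sigma_0$, and all these critical points are simple. Our assumption means that $g=\bar f$ at each of them. By Proposition \ref{proprigid}, $g$ is the composition of $f$ with a M\"obius transformation. This contradicts Proposition \ref{propdistinct}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheo}]
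Choose $i\neq j$ such that $x_j=c_X(x_i)$. The differential of $c_X$ induces an antiholomorphic isomorphism $\kappa:P_i\to P_j$. Every real curve $C\in\Cusp^d(\ux)$ is smooth at $x_i$ and $x_j$, and satisfies $T_{x_j}C=\kappa(T_{x_i}C)$. The curve given by Theorem \ref{theocomplex} is therefore not real.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corplane}]
We only have to check that $\Cusp^d(\ux)$ is not empty. The maps $u:\C P^1\to\C P^2$ of degree $d$ such that $du(0)=0$ form an irreducible variety of dimension $3d$. For $d\geq 3$, it contains the map $t\mapsto[1:t^{d-1}:t^d]$, so its general element is birational onto its image. Dividing by the two dimensional group of reparametrizations which fix $0$, we get a family of dimension $3d-2$ of irreducible cuspidal curves. Such a family has a member through $3d-2$ generic points.
\end{proof}

\begin{rem}
The pair of conjugate points enters only through the isomorphism $\kappa$. When all the points of $\ux$ are real, the slope maps are themselves real. The reality of all cuspidal curves would then put the critical values of $(s_i,s_j)$ on a product of two circles rather than on the graph of an antiholomorphic map, and Lemma \ref{lemmabounded} would not apply.
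\end{rem}

\end{document}
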